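# Quantum Query Lower Bounds for Every Subgraph with a Cycle, and the Limiting Exponent of $K_{2,t}$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of quantum adjacency-matrix queries needed to decide whether an $n$-vertex graph contains a fixed pattern $H$. Superlinear lower bounds were recently proved for connected non-bipartite patterns and for 2-connected patterns. For even cycles and for $K_{2,t}$, the known exponents are at most $19/18$ and tend to $1$ as the pattern grows.

We prove that every pattern of finite girth $g$ requires $\Omega(n^{7/6-1/(6(g-1))})$ queries. Hence only forests can be detected with $n^{1+o(1)}$ queries. For the four-cycle, the exponent rises from $19/18$ to $10/9$.

We also show that the complexity of detecting $K_{2,t}$ lies between $\Omega(n^{5/4-12/\sqrt t})$ and $\tilde O(n^{5/4})$, which determines its limiting exponent.

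## 1 Introduction

Detecting a fixed subgraph is a standard test problem for quantum algorithms. Let $Q_H(n)$ be the bounded-error quantum query complexity of deciding whether an $n$-vertex graph, given by its adjacency matrix, has a subgraph isomorphic to $H$. Unstructured search gives $Q_H(n)=\Omega(n)$ whenever $H$ has an edge. This is tight for paths and subdivided claws [BR12].

The first superlinear lower bounds are due to Gilani and Zhou [GZ26], who asked which patterns can be detected with $O(n)$ queries. Cornelissen, Gilani and Zhou [CGZ26] then proved an $\Omega(n^{13/12})$ bound for the triangle and for every connected non-bipartite pattern. Lee [Lee26] proved $\Omega(n^{19/18})$ for the four-cycle. Independently, Senge [Sen26] proved $\Omega(n^{1+1/(6(h-1))})$ for every 2-connected pattern on $h$ vertices, and obtained superlinear bounds for some patterns with cut vertices.

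These results leave two questions. Does *every* pattern with a cycle need superlinearly many queries? And do the exponents of sparse bipartite patterns, such as long even cycles and $K_{2,t}$, really approach $1$? We show that the answers are yes and no, respectively.

### 1.1 Our results

#### 1.1.1 A lower bound for every pattern with a cycle

Our main bound depends only on the girth of the pattern and assumes nothing about its connectivity.

**Theorem 1.1.** *Let $H$ be a fixed graph of girth $g<\infty$. There is a constant $\Delta_0$ such that, for every integer $\Delta$ with $\Delta_0\le\Delta\le n^{1/(g-1)}$, it takes*
$$\Omega\big(n\,\Delta^{(g-2)/6}\big)$$
*quantum queries to distinguish the following two kinds of $n$-vertex graphs of maximum degree at most $\Delta$:*

- *graphs with no cycle of length at most $g$;*
- *graphs with an induced copy of $H$.*

*In particular, $Q_H(n)=\Omega\big(n^{\frac76-\frac1{6(g-1)}}\big)$.*

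This reduces the question of Gilani and Zhou to forests. For induced subgraphs, it leaves only finitely many patterns.

**Corollary 1.2.** *If $Q_H(n)=o(n^{13/12})$, then $H$ is a forest. If induced copies of $H$ can be detected with $o(n^{13/12})$ queries, then $H$ is an induced subgraph of the four-vertex path.*

#### 1.1.2 The limiting exponent of $K_{2,t}$

Childs and Kothari [CK12] detect $K_{2,2}=C_4$ with $\tilde O(n^{5/4})$ queries, and their algorithm extends directly to $K_{2,t}$. We show that its exponent is optimal in the limit.

**Theorem 1.3.** *For every fixed $t\ge2$,*
$$\Omega\big(n^{5/4-12/\sqrt t}\big)\le Q_{K_{2,t}}(n)\le\tilde O\big(n^{5/4}\big).$$

**Comparison to previous bounds.** The table lists lower-bound exponents. For the triangle we only recover the known bound.

| Pattern | Previous | This paper |
|---|---|---|
| $C_3$ | $13/12$ [CGZ26] | $13/12$ |
| $C_4$ | $19/18$ [Lee26, Sen26] | $10/9$ |
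| $C_5$ | $13/12$ [CGZ26] | $9/8$ |
| $C_6$ | $31/30$ [Sen26] | $17/15$ |
| $C_{2k}$, $k\to\infty$ | $\to1$ [Sen26] | $\to7/6$ |
| $K_{2,t}$, $t\to\infty$ | $\to1$ [Sen26] | $\to5/4$ (optimal) |

For large cliques and large balanced bicliques, the bounds of [GZ26] remain stronger. We do not determine the exponent of $C_4$, which now lies in $[10/9,5/4]$, and we do not classify the forests.

### 1.2 Organization of the paper

Section 2 sets up the adversary method, and Section 3 describes the ideas. The short upper bound is in Section 4. Section 5 proves Theorem 1.1 and Corollary 1.2. Section 6 proves the lower bound of Theorem 1.3. Appendix A discusses further related work.

## 2 Preliminaries and Notation

A graph on $[n]$ is identified with its edge set, and a *pair* is a potential edge. We write $y+f$ for $y\cup\{f\}$ and $y-f$ for $y\setminus\{f\}$. The distance between two vertex sets, such as two pairs, is the least distance between their elements. Implicit constants depend only on the pattern. All functions are real-valued.

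**The adversary bound.** Let $\Omega_0$ and $\Omega_1$ be finite sets with positive weights. Their elements are labelled by no-inputs and yes-inputs, respectively, possibly with repetitions. On either weighted space $L^2(\Omega_i)$, let $x_e$ denote multiplication by bit $e$ of the label.

**Theorem 2.1** ([HLŠ07], restated). *Suppose that a linear map $\Gamma:L^2(\Omega_0)\to L^2(\Omega_1)$ satisfies $\|x_e\Gamma-\Gamma x_e\|\le\delta$ for all $e$. Then distinguishing the two sets of labels with bounded error takes $\Omega(\|\Gamma\|/\delta)$ quantum queries.*

In orthonormal bases, the commutator is the usual masked adversary matrix up to the signs of its rows. To remove repeated labels, project the coordinates of each label onto the corresponding part of a top singular vector. This preserves $\|\Gamma\|$ and commutes with every $x_e$.

**Extrapolation.** A *placement* $\tau$ is an injection of $V(H)$ into the vertices of the input. Its image is $V_\tau$. We write $\tau U$ for the image of $U\subseteq E(H)$, and $\tau H$ for the image of $E(H)$. For a set $J$ of pairs and a graph $y$ disjoint from $J$, put
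$$\partial_J\psi(y)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\,\psi(y\cup J').$$
In particular, $\partial_f\psi(y)=\psi(y+f)-\psi(y)$. Given a nonempty downward-closed family $\mathcal K$ of subsets of $E(H)$, define
$$X_\tau\psi(y)=\sum_{U\in\mathcal K}\partial_{\tau U}\psi(y)\qquad\text{for }y\cap\tau H=\emptyset .$$
This is a truncated expansion of $\psi(y\cup\tau H)$. It is a signed sum of $O(1)$ values $\psi(y\cup\tau P)$ with $P\in\mathcal K$, and $X_\tau1=1$.

**Lemma 2.2.** *If $e\notin\tau H$, then $X_\tau x_e=x_eX_\tau$. If $e=\tau a$ for an edge $a$ of $H$, then*
$$X_\tau(1-x_e)\psi=\sum_{U\in\mathcal K:\ U+a\notin\mathcal K}\partial_{\tau U}\psi .$$

*Proof.* In the first case, all graphs $y\cup\tau P$ agree with $y$ at $e$. In the second case, let $\phi=(1-x_e)\psi$. For $U\not\ni a$, we have $\partial_{\tau U}\phi=\partial_{\tau U}\psi$ and $\partial_{\tau(U+a)}\phi=-\partial_{\tau U}\psi$. The two terms cancel whenever $U+a\in\mathcal K$. ∎

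## 3 Overview of Our Results and Techniques

### 3.1 Patterns with a cycle

We build on the scheme of [CGZ26], which also underlies [Lee26, Sen26]. The no-input is a sparse random graph conditioned to avoid the pattern, and the yes-input has a planted copy. The map $\Gamma$ combines an extrapolation with the resolvent of a Markov chain that resamples pairs. In [CGZ26, Lee26], the extrapolation uses single edges, and the chain resamples the stars of the planted vertices. We make three changes.

**Extrapolating from trees.** We let $\mathcal K$ consist of the subsets of subtrees of diameter at most $g-2$. The error of a query to a planted edge then always contains a derivative at a *distant* planted edge. Locating that edge is harder than locating an adjacent one, since there are about $D=\Delta^{g-2}$ candidates rather than $\Delta$.

**Resampling balls.** To damp this derivative, we resample at rate $1/r$ all pairs within distance $g-3$ of the planted copy in the current graph. The squared error is of order $r/(n^2D)$ for queries on the copy, and $D/(n^2r^2)$ for queries off it. Taking $r=D^{2/3}$ gives the bound $nD^{1/6}$. A slower resampling of all pairs handles disconnected members of $\mathcal K$.

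**Averaging last.** The balls depend on the input, so it is difficult to move a derivative through the resolvent. We avoid this by applying the resolvent *after* the extrapolation, and killing the chain when it conflicts with the planted copy. By duality, the required estimate becomes an inequality that holds on every downward-closed family of graphs (Lemma 5.5). In particular, we need no bound on the interaction between edges.

### 3.2 The pattern $K_{2,t}$

For large $t$, a random bipartite graph of density slightly below $n^{-1/2}$ is already $K_{2,t}$-free, so we can use the biased Fourier basis. View the planted copy as a $2\times t$ all-ones submatrix. We extrapolate from subsets that meet at most about $2\sqrt t$ columns, and we cut off high Fourier degrees in both rows.

In the main error term, the second row has many ones inside a small Fourier set of the queried row. By expansion, only about $\sqrt n$ of the $n$ rows can do so. This reduces the squared error from $n^{-2}$ to roughly $n^{-5/2}$.

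## 4 An Upper Bound for Detecting $K_{2,t}$

For completeness, we give the extension of the algorithm of [CK12]. A $K_{2,t}$-free graph has at most $c_tn^{3/2}$ edges [KST54]. We use quantum search, approximate counting and amplitude amplification [BHMT02], with errors reduced to $1/\mathrm{poly}(n)$.

> **Detect-$K_{2,t}$**
>
> 1. Compute a factor-2 estimate $\hat m$ of the number $m$ of edges. Reject if $\hat m=0$, and accept if $\hat m>2c_tn^{3/2}$.
> 2. For each power of two $q\le2\hat m$, amplify the following trial for $O(\sqrt{\hat m/q})$ rounds.
>    - Sample a uniform edge and a uniform endpoint $v$ of it.
>    - List the neighbors of $v$, and abort if there are more than $2q$.
>    - Search for another vertex that is adjacent to $t$ of them.
> 3. Accept if and only if some trial succeeds.

*Proof of the upper bound in Theorem 1.3.* Step 1 costs $\tilde O(n)$ queries, and if it does not halt then $m=O(n^{3/2})$. Suppose that a vertex on the two-vertex side of a copy has degree in $[q,2q)$. Then the trial for $q$ succeeds with probability $\Omega(q/m)$. A trial costs $\tilde O(n/\sqrt m+\sqrt{nq})$ queries, so the total is $\tilde O(n+\sqrt{nm})=\tilde O(n^{5/4})$. ∎

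## 5 Lower Bounds for Patterns with a Cycle

Let $H$ have $h$ vertices and girth $g$. Assume that $\Delta\le n^{1/(g-1)}$ is sufficiently large, and set
$$j=g-3,\qquad \epsilon=\frac1{4gh^2},\qquad \lambda=\frac{\epsilon\Delta}{n},$$
$$D=\Delta^{g-2},\qquad r=D^{2/3},\qquad R=(n\Delta)^{2/3}.$$
Note that $2\le r\le R$.

### 5.1 The extrapolation family

Let $\mathcal K$ consist of the edge sets contained in a subtree of $H$ of diameter at most $g-2$.

**Lemma 5.1.** *Suppose that $U\in\mathcal K$ and $U+a\notin\mathcal K$. Then $U+a$ is a forest. Moreover, some edge $c\in U$ is at distance $j$ or $\infty$ from $a$ in this forest.*

*Proof.* Let $T\supseteq U$ be a subtree of diameter at most $g-2$. Then $a\notin T$. At most one endpoint of $a$ lies in $T$, since otherwise $H$ would have a cycle shorter than $g$. So $U+a$ is a forest. Also $U\ne\emptyset$, because single edges belong to $\mathcal K$.

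If an edge of $U$ lies outside the component of $a$, take it as $c$. Otherwise $U$ is a subtree of $T$, and $U+a$ is a tree with pendant edge $a$. Since $U+a\notin\mathcal K$, it contains a path of length $g-1$. This path must have $a$ as an end edge, and we take $c$ to be its other end edge. ∎

### 5.2 The hard inputs and the adversary

Let $\mathcal N$ be the family of graphs on $[n]$ with maximum degree at most $\Delta$ and no cycle of length at most $g$. Let $\nu$ be the probability distribution with $\nu(z)\propto\lambda^{|z|}$ on $\mathcal N$ and $\nu=0$ elsewhere. Since $\mathcal N$ is downward closed, deleting a fixed set $F$ of pairs shows that
$$\Pr_{z\sim\nu}[F\subseteq z]\le\lambda^{|F|}.\tag{1}$$

For a placement $\tau$, let $\mathcal Y_\tau$ consist of the graphs $y\in\mathcal N$ satisfying the following conditions.

- **(A1)** No path of length at most $g-1$ joins two distinct vertices of $V_\tau$.
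- **(A2)** Every vertex of $V_\tau$ has degree at most $\Delta/2$.
- **(A3)** No two vertices are joined by $g$ internally disjoint paths of a common length $\ell$ with $2\le\ell\le j$.

This family is downward closed. For $y\in\mathcal Y_\tau$, the graph $y\cup\tau H$ has maximum degree at most $\Delta$ and contains $H$ as an induced subgraph.

Also, $y\cup\tau F\in\mathcal N$ for every forest $F\subseteq E(H)$. Indeed, a cycle of length at most $g$ would use edges of both $y$ and $\tau F$, and so would contain a path forbidden by (A1).

**The averaging operator.** Functions on $\mathcal Y_\tau$ are extended by zero, and their norms are taken with respect to $\nu$. For a pair $f$, define
$$w_\tau(f,y)=\frac1R+\frac1r\,\mathbf 1\big[\mathrm{dist}_y(f,V_\tau)\le j\big].$$
This is at most $2/r\le1$, and it does not depend on whether $f\in y$. Define a positive semidefinite operator $L_\tau$ on $L^2(\mathcal Y_\tau,\nu)$ by
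$$\langle u,L_\tau u\rangle=\mathcal E_\tau(u):=\sum_f\sum_{y\not\ni f}\nu(y+f)\,w_\tau(f,y)\,\big(\partial_fu(y)\big)^2 .$$
The sum includes the terms with $y\in\mathcal Y_\tau$ and $y+f\in\mathcal N\setminus\mathcal Y_\tau$.

Thus $-L_\tau$ generates the following continuous-time chain. An edge $f$ is deleted at rate $w_\tau(f,y)$. A non-edge $f$ is inserted at rate $\lambda w_\tau(f,y)$ if the result lies in $\mathcal N$. The chain is killed when it leaves $\mathcal Y_\tau$.

Let $A_\tau=(I+L_\tau)^{-1}$. This is a self-adjoint contraction. It is also the substochastic kernel of the chain run for an exponential time of mean $1$.

**The adversary.** Take $\Omega_0=\mathcal N$ with weights $\nu$. Let $\Omega_1$ consist of the tuples $(\tau,y)$ with $y\in\mathcal Y_\tau$. Such a tuple has weight $n^{-h}\nu(y)$ and label $y\cup\tau H$. Define
$$\Gamma\psi(\tau,y)=(A_\tau X_\tau\psi)(y),$$
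where $X_\tau\psi$ is regarded as a function on $\mathcal Y_\tau$.

**Lemma 5.2.** $\|\Gamma\|\ge1/4$.

*Proof.* Fix $\tau$. By (1), the three conditions fail under $\nu$ with the following probabilities.

- (A1) fails with probability at most $h^2\sum_{\ell=1}^{g-1}n^{\ell-1}\lambda^\ell\le h^2g\epsilon=1/4$.
- (A2) fails with probability at most $h\binom nk\lambda^k\le h(6\epsilon)^{k}\le h2^{-\Delta}$, where $k=\lfloor\Delta/2\rfloor+1$.
- (A3) fails with probability at most $gn^2(\Delta^j/n)^g\le gn^{-2/(g-1)}$.

Hence $\nu(\mathcal Y_\tau)\ge2/3$.

Let $1_\tau$ be the indicator of $\mathcal Y_\tau$. A nonzero term of $\mathcal E_\tau(1_\tau)$ corresponds to a graph $z\in\mathcal N\setminus\mathcal Y_\tau$ and an edge $f\in z$ with $z-f\in\mathcal Y_\tau$. Such an edge lies in every subgraph of $z$ that witnesses a violation. A witness for (A1) or (A3) has at most $g^2$ edges, and a witness for (A2) has at most $\Delta$. Therefore
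$$\mathcal E_\tau(1_\tau)\le\frac2r\big(g^2+\Delta h2^{-\Delta}\big)\le\frac16 .$$
Since $A_\tau\succeq I-L_\tau$, we obtain $\langle1_\tau,A_\tau1_\tau\rangle\ge1/2$. There are at least $n^h/2$ placements, so $\langle1,\Gamma1\rangle\ge1/4$. Both constant functions have norm at most $1$. ∎

### 5.3 Queries off the planted copy

**Lemma 5.3.** *For every pair $e$ and every $\psi$,*
$$n^{-h}\sum_{\tau:\ e\notin\tau H}\big\|[x_e,A_\tau]X_\tau\psi\big\|^2=O\Big(\frac{\lambda\Delta^j}{nr^2}+\frac\lambda{R^2}\Big)\|\psi\|^2 .$$

*Proof.* Fix $\tau$, and write $w(y)=w_\tau(e,y)$ and $\phi=X_\tau\psi$. The function $[x_e,L_\tau]u$ equals $\lambda w(y)u(y+e)$ when $e\notin y$, and $-w(y)u(y-e)$ when $e\in y$. Hence
$$\|[x_e,L_\tau]u\|^2\le\lambda\langle w^2,u^2\rangle .$$
We have $[x_e,A_\tau]=-A_\tau[x_e,L_\tau]A_\tau$. By Jensen's inequality and self-adjointness,
$$\|[x_e,A_\tau]\phi\|^2\le\lambda\langle w^2,(A_\tau\phi)^2\rangle\le\lambda\langle A_\tau(w^2),\phi^2\rangle .\tag{2}$$

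We next bound $A_\tau(w^2)$. Every insertion has rate at most $\lambda$. So the chain started at $y$ can be coupled to stay inside $y\cup B$, where $B$ is generated as follows. Draw an exponential time $s$ of mean $1$, and then include each pair independently with probability $1-\exp(-\lambda s)$. The law of $B$ does not depend on $\tau$ or $y$, and $\Pr[F\subseteq B]\le|F|!\,\lambda^{|F|}$.

For $z\in\mathcal N$, let $W_z$ be the random set of vertices within distance $j$ of $e$ in $z\cup B$. Count paths from $e$ according to which of their steps use $z$. A step in $z$ has at most $\Delta$ choices. Any other step has at most $n$ choices and costs a factor $O(\lambda)$ in probability. Thus $\mathbb E|W_z|=O(\Delta^j)$. For every $y\in\mathcal Y_\tau$ with $y\subseteq z$, the coupling gives
$$A_\tau(w^2)(y)\le\frac2{R^2}+\frac2{r^2}\Pr[V_\tau\cap W_z\ne\emptyset].$$

By Cauchy–Schwarz, it suffices to replace $\phi$ on the right of (2) by one term $\psi(y\cup\tau P)$ with $P\in\mathcal K$. Substitute $z=y\cup\tau P$, so that $\nu(y)=\lambda^{-|P|}\nu(z)$. The total contribution of this term is at most
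$$\lambda\sum_z\nu(z)\psi(z)^2\cdot n^{-h}\lambda^{-|P|}\sum_{\tau:\ \tau P\subseteq z}\Big(\frac2{R^2}+\frac2{r^2}\Pr[V_\tau\cap W_z\ne\emptyset]\Big).$$
Since $P$ is a forest, at most $n^{h-|P|}\Delta^{|P|}=O(n^h\lambda^{|P|})$ placements satisfy $\tau P\subseteq z$. Of these, $O(n^{h-1}\lambda^{|P|})$ cover any given vertex. Together with $\mathbb E|W_z|=O(\Delta^j)$, this proves the lemma. ∎

### 5.4 Queries on the planted copy

We need two auxiliary facts. The first is a standard path count.

**Lemma 5.4.** *Suppose that $z$ is obtained by adding at most $h$ edges to a graph satisfying (A3). Then any two vertices of $z$ are joined by $O(1)$ paths of length $j$.*

*Proof.* Let $t_\ell$ be the largest number of paths of length $\ell$ between two vertices, so $t_0,t_1\le1$. For $2\le\ell\le j$, a maximal family of internally disjoint such paths has fewer than $g+h$ members. Every path of length $\ell$ with the same ends meets an inner vertex of this family. Hence $t_\ell\le(g+h)\ell\sum_{0<i<\ell}t_it_{\ell-i}$, and the claim follows by induction. ∎

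The second is a form of the Skorokhod isometry. Related identities for Gibbs measures appear in [BCDP06].

**Lemma 5.5.** *For each pair $f$, let $v_f$ be a function supported on $\{z: f\notin z,\ z+f\in\mathcal N\}$. Put*
$$\Lambda=\sum_f\sum_{z\not\ni f}\nu(z+f)\,v_f(z)\,\partial_f\psi(z).$$
*Then*
$$\Lambda^2\le\lambda\Big(2\sum_f\|v_f\|^2+\sum\nolimits^{*}\nu(z+f')\big(\partial_{f'}v_f(z)\big)^2\Big)\|\psi\|^2 ,$$
*where $\sum^*$ ranges over the triples $(f,f',z)$ with $f\ne f'$, with $f,f'\notin z$, and with $\partial_fv_{f'}(z)\ne0$.*

*Proof.* Define $\delta_f(z)=v_f(z-f)$ if $f\in z$, and $\delta_f(z)=-\lambda v_f(z)$ otherwise. Then $\Lambda=\langle\sum_f\delta_f,\psi\rangle$ and $\|\delta_f\|^2=(\lambda+\lambda^2)\|v_f\|^2$.

For $f\ne f'$, group the graphs into quadruples $z$, $z+f$, $z+f'$, $z+f+f'$ with $f,f'\notin z$. Wherever $\delta_f\delta_{f'}$ is nonzero, the graph lies in $\mathcal N$. Its weight is then $\nu(z)$, $\lambda\nu(z)$, $\lambda\nu(z)$ or $\lambda^2\nu(z)$, respectively. Summing the four terms gives
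$$\langle\delta_f,\delta_{f'}\rangle=\lambda^2\sum_{z\not\ni f,f'}\nu(z)\,\partial_{f'}v_f(z)\,\partial_fv_{f'}(z).$$
Apply $2\alpha\beta\le\alpha^2+\beta^2$ to the nonzero terms, and use the symmetry between $f$ and $f'$. Finally, $\partial_fv_{f'}(z)\ne0$ implies $z+f'\in\mathcal N$, so that $\lambda\nu(z)=\nu(z+f')$. The lemma follows by Cauchy–Schwarz. ∎

**Lemma 5.6.** *For every pair $e$ and every $\psi$,*
$$n^{-h}\sum_{\tau:\ e\in\tau H}\big\|A_\tau X_\tau(1-x_e)\psi\big\|^2=O\Big(\frac r{\lambda n^3\Delta^j}+\frac R{\lambda n^4}\Big)\|\psi\|^2 .$$

*Proof.* Fix an edge $a$ of $H$. Throughout the proof, $\tau$ ranges over the placements with $\tau a=e$.

For each set $U$ in Lemma 2.2, choose $c\in U$ by Lemma 5.1 and expand all derivatives except the one at $c$. This writes $X_\tau(1-x_e)\psi$ as a signed sum of $O(1)$ functions
$$\phi_\tau(y)=\partial_{\tau c}\psi(y\cup\tau P),\qquad P\subseteq U-c .$$
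It suffices to treat one choice of $(c,P)$. In the forest $P+a+c$, one of two cases holds.

- *Joined case:* $a$ and $c$ are at distance exactly $j$. Put $\rho=r$.
- *Separated case:* they lie in different components. Put $\rho=R$.

**Dualizing.** Let $\Sigma=\sum_\tau\|A_\tau\phi_\tau\|^2$ and $u_\tau=A_\tau^2\phi_\tau$. Then $\Sigma=\sum_\tau\langle u_\tau,\phi_\tau\rangle$. Since $A_\tau\preceq I$,
$$\sum_\tau\big(\|u_\tau\|^2+\mathcal E_\tau(u_\tau)\big)=\sum_\tau\langle A_\tau^2\phi_\tau,A_\tau\phi_\tau\rangle\le\Sigma .\tag{3}$$
Define
$$\tilde u_\tau(z)=\mathbf 1[\tau P\subseteq z]\,u_\tau(z\setminus\tau P),\qquad v_f=\sum_{\tau:\ \tau c=f}\tilde u_\tau .$$
Because $P+c$ is a forest, the functions $v_f$ have the support required by Lemma 5.5. The quantity in that lemma is
$$\Lambda=\lambda^{|P|+1}\Sigma .\tag{4}$$

**Counting placements.** Let $M$ be the largest number of nonzero terms in a sum $v_f(z)$. Each such term has $\tau a=e$, $\tau c=f$ and $\tau P\subseteq z$. The forest $P+a+c$ has $h-|P|-2$ components on $V(H)$.

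In the separated case, two components are anchored by $e$ and $f$. Every other component has at most $n$ choices for its root, and every edge of $P$ gives at most $\Delta$ choices. Thus
$$M=O\big(n^{h-|P|-4}\Delta^{|P|}\big)=O\big(\lambda^{|P|}n^{h-4}\big).\tag{5}$$
In the joined case, only one component is anchored. However, if any term is nonzero then Lemma 5.4 applies to $z$. So the $j$ edges of $P$ between $a$ and $c$ have only $O(1)$ possible images, and
$$M=O\big(n^{h-|P|-3}\Delta^{|P|-j}\big)=O\big(\lambda^{|P|}n^{h-3}\Delta^{-j}\big).\tag{6}$$

**Bounding the sums in Lemma 5.5.** We have $\|\tilde u_\tau\|^2=\lambda^{|P|}\|u_\tau\|^2$. Cauchy–Schwarz gives
$$\sum_f\|v_f\|^2\le M\lambda^{|P|}\sum_\tau\|u_\tau\|^2,\qquad \big(\partial_{f'}v_f(z)\big)^2\le2M\sum_{\tau:\ \tau c=f}\big(\partial_{f'}\tilde u_\tau(z)\big)^2 .$$
Fix $\tau$ and $f=\tau c$. We bound the sum of $\nu(z+f')(\partial_{f'}\tilde u_\tau(z))^2$ over the choices of $(f',z)$ allowed in $\sum^*$.

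Each $f'\in\tau P$ contributes at most $\|\tilde u_\tau\|^2$. For $f'\notin\tau P$, a term vanishes unless $\tau P\subseteq z$. In that case, with $y=z\setminus\tau P$, the term is at most
$$\lambda^{|P|}\,\nu(y+f')\big(\partial_{f'}u_\tau(y)\big)^2 .$$

We claim that $w_\tau(f',y)\ge1/\rho$ for each of these terms. This is immediate in the separated case. In the joined case, the condition $\partial_fv_{f'}(z)\ne0$ gives a placement $\tau'$ with $\tau'a=e$, $\tau'c=f'$ and $\tau'P\subseteq z+f$. So $z+f$ contains a path of length $j$ from $f'$ to $e\subseteq V_\tau$. Stop this path at its first vertex in $V_\tau$. All edges of $(z+f)\setminus y$ lie inside $V_\tau$, so the stopped path lies in $y$. This proves the claim.

The terms with $f'\notin\tau P$ therefore sum to at most $\lambda^{|P|}\rho\,\mathcal E_\tau(u_\tau)$. By Lemma 5.5 and (3),
$$\Lambda^2=O\big(\lambda^{|P|+1}M\rho\big)\,\Sigma\,\|\psi\|^2 .$$
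By (4), it follows that $\Sigma=O(M\rho\lambda^{-|P|-1})\|\psi\|^2$. Substituting (5) or (6) completes the proof. ∎

### 5.5 Proofs of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* Consider the block of $x_e\Gamma-\Gamma x_e$ indexed by $\tau$. If $e\notin\tau H$, it equals $[x_e,A_\tau]X_\tau$ by Lemma 2.2. If $e\in\tau H$, every label in the block contains $e$, so the block equals $A_\tau X_\tau(1-x_e)$. By Lemmas 5.3 and 5.6,
$$\|x_e\Gamma-\Gamma x_e\|^2=O\Big(\frac D{n^2r^2}+\frac r{n^2D}+\frac\Delta{nR^2}+\frac R{n^3\Delta}\Big)=O\Big(\frac1{n^2D^{1/3}}+\frac1{n^2(n\Delta)^{1/3}}\Big).$$
Since $D\le n$, the first term dominates. Theorem 2.1 and Lemma 5.2 give the bound $\Omega(nD^{1/6})$. The bound on $Q_H(n)$ follows by taking $\Delta=\lfloor n^{1/(g-1)}\rfloor$. ∎

*Proof of Corollary 1.2.* The exponent in Theorem 1.1 is at least $13/12$, which gives the first statement. The theorem also applies to induced detection, whose complexity is unchanged by complementing $H$. So in the second statement, both $H$ and its complement are forests.

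This forces $\binom h2\le2(h-1)$, and hence $h\le4$. If $h=4$, both graphs are trees, and $H$ is the path. If $h\le3$, every graph other than the triangle and its complement is an induced subgraph of that path. ∎

## 6 Lower Bounds for $K_{2,t}$

The lower bound of Theorem 1.3 is trivial for $t<64$, so let $t\ge64$. We use bipartite inputs with $n$ vertices on each side, viewed as $n\times n$ Boolean matrices. Set
$$k=2\lfloor\sqrt t\rfloor,\qquad\eta=4/t,\qquad p=n^{-1/2-\eta},\qquad r=\lceil n^{1/2-6/k}\rceil .$$
Then $k\ge16$, $2k\le t/2$ and $\eta k\le1$. Let $\mu$ be the distribution with independent Bernoulli$(p)$ entries.

### 6.1 The hard inputs and the adversary

A matrix is *good* if it satisfies the following conditions.

- **(G1)** Any two rows, and any two columns, have fewer than $t$ common ones.
- **(G2)** Every row has at most $3np$ ones.
- **(G3)** For every set $S$ of at most $2r$ columns, at most $2r$ rows have $k/2$ or more ones in $S$.

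Good matrices are $K_{2,t}$-free, and they form a downward-closed family.

**Lemma 6.1.** *With probability $1-o(1)$, a matrix drawn from $\mu$ remains good after any $2k$ or fewer ones are added within two rows.*

*Proof.* The probability that two rows or two columns have at least $t/2$ common ones is at most $2n^2(np^2)^{t/2}=2n^{-2}$. By the Chernoff bound, all rows have at most $2np$ ones with probability $1-o(1)$. The probability that some $r$ rows each have $k/2$ ones in a common set of $2r$ columns is at most
$$n^{3r}(2rp)^{kr/2}=\big(O(n^{-\eta k/2})\big)^r=o(1).$$
These three bounds leave enough slack for the added ones. ∎

We will repeatedly use the following count. Fix two rows of a good matrix, and require a one in $s\in\{0,1,2\}$ specified rows among them. By (G1) and (G2),
$$p^{-s}\cdot\#\{\text{columns meeting the requirement}\}=\begin{cases}O(n)&\text{if }s\le1,\\ O(n^{1+2\eta})&\text{if }s=2.\end{cases}\tag{7}$$

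A placement $\tau$ of $H=K_{2,t}$ now consists of two distinct rows and $t$ distinct columns, both ordered. Let $\mathcal K$ consist of the edge sets that meet at most $k$ columns.

Let $\Omega_0$ be the set of good matrices, with weights $\mu$. Functions on $\Omega_0$ are extended by zero. Let $\mu_\tau$ be $\mu$ conditioned to vanish on $\tau H$. Let $\Omega_1$ consist of all tuples $(\tau,y)$ with $y\cap\tau H=\emptyset$. Such a tuple has weight $n^{-t-2}\mu_\tau(y)$ and label $y\cup\tau H$. Conditioning $O(1)$ entries to vanish increases the expectation of a nonnegative function by at most a factor of $2$, and we use this without further comment.

Functions of one row have the orthonormal basis
$$\chi_S=\prod_{b\in S}\frac{x_b-p}{\sqrt{p(1-p)}},$$
indexed by sets $S$ of columns. For a row $i$ of $\tau$, let $A_i$ act on the unplanted entries of that row by
$$A_i\chi_S=\max\{0,\,1-|S|/r\}\,\chi_S .$$
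For the two rows $i,i'$ of $\tau$, these operators are commuting self-adjoint contractions on $L^2(\mu_\tau)$ that fix constants. Define
$$\Gamma\psi(\tau,y)=(A_iA_{i'}X_\tau\psi)(y).$$

Let $\psi$ be the indicator of the good matrices. Then $X_\tau\psi$ is bounded, and by Lemma 6.1 it equals $1$ with probability $1-o(1)$. Hence
$$\|\Gamma\|\ge\langle1,\Gamma\psi\rangle=1-o(1).\tag{8}$$

### 6.2 Two Fourier estimates

**Lemma 6.2.** *Let $i$ be a row of $\tau$. Let $\phi$ be a function of the unplanted entries and some of the planted entries of row $i$, and let $J$ be a set of these planted entries. With all planted entries set to zero,*
$$\|A_i\partial_J\phi\|^2=O(p^{-|J|})\sum_{S\supseteq J,\ |S|\le2r}\hat\phi(S)^2 .$$

*Proof.* We have $\partial_J\chi_S=0$ unless $J\subseteq S$. In that case, $\partial_J\chi_S$ is the character of the unplanted part of $S$, multiplied by a scalar of size $O(p^{-|J|/2})$. At most $2^t$ sets share an unplanted part. If $|S|>2r\ge r+t$, then $A_i$ annihilates this character. ∎

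**Lemma 6.3.** *Let $N$ be a set of at most $3np$ columns. Let $\phi$ be a function of one row, supported on rows with fewer than $t$ ones in $N$. For every constant $q$,*
$$\sum_S\hat\phi(S)^2\binom{|S\cap N|}q=O(\|\phi\|^2).$$

*Proof.* For a set $W\subseteq N$ of size $q$, expanding the derivative gives
$$\sum_{S\supseteq W}\hat\phi(S)^2=(p(1-p))^q\,\mathbb E(\partial_W\phi)^2\le O(1)\sum_{W'\subseteq W}p^{q-|W'|}\,\mathbb E\big[\mathbf 1[W'\subseteq x]\,\phi(x)^2\big].$$
Now sum over $W$. If $\phi(x)\ne0$, there are at most $2^t$ choices of $W'\subseteq x\cap N$. Each extends to at most $|N|^{q-|W'|}$ sets $W$, and $p|N|\le1$. ∎

### 6.3 Proof of Theorem 1.3

Fix a queried entry $e$ in row $i$, and let $\|\psi\|=1$. We bound $\|(x_e\Gamma-\Gamma x_e)\psi\|^2$. Placements that do not use row $i$ contribute nothing. For the others, let $i'$ denote the second row.

**Placements with $e\notin\tau H$.** In the Fourier basis, the off-diagonal entries of $x_e$ equal $\sqrt{p(1-p)}$, and they join sets that differ only in the column of $e$. Hence $\|[x_e,A_i]\|\le\sqrt p/r$.

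For $P\in\mathcal K$, substitute $z=y\cup\tau P$ and apply (7) to each column. There are at most $n$ choices of $i'$, so
$$n^{-t-2}\sum_{\tau\text{ using row }i}\mathbb E_{y\sim\mu_\tau}\psi(y\cup\tau P)^2=O(n^{-1+2\eta k}).$$
By Lemma 2.2, these placements contribute
$$O\big(pr^{-2}n^{-1+2\eta k}\big)=O\big(n^{-5/2+12/k+2\eta k}\big).\tag{9}$$

**Placements with $e\in\tau H$.** Fix the edge of $H$ that is mapped to $e$. The sets $U$ in Lemma 2.2 are those that meet exactly $k$ columns and avoid the column of $e$. Write $\sigma_f=I+\partial_f$ for the operation that sets entry $f$ to one. The sets $U$ with a given column set $C$ contribute
$$\prod_{b\in C}\big(\partial_{ib}+\partial_{i'b}+\partial_{ib}\partial_{i'b}\big)\psi=\prod_{b\in C}\big(\partial_{ib}\,\sigma_{i'b}+\partial_{i'b}\big)\psi .$$
After expanding the product, it suffices to bound
$$Z=n^{-t-2}\sum_\tau\Big\|A_iA_{i'}\prod_{b\in C_1}\partial_{ib}\sigma_{i'b}\prod_{b\in C_2}\partial_{i'b}\,\psi\Big\|^2 .$$
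Here $C_1$ and $C_2$ are the images of two fixed disjoint sets of columns of $H$, and $|C_1|+|C_2|=k$. The sum runs over the row $i'$ and the $t-1$ columns other than that of $e$.

*Case 1: $|C_2|\ge k/2$.* Drop the contraction $A_i$ and expand the derivatives in row $i$. Each resulting term has the form $A_{i'}\partial_J\phi$, where $J=\{i'\}\times C_2$. The function $\phi$ is obtained from $\psi$ by fixing the entries in $\{i,i'\}\times C_1$. Let $P$ be the set of entries fixed to one.

Apply Lemma 6.2 in row $i'$, and sum over the columns of $C_2$. By Parseval's identity, the result is
$$O\big((r/p)^{|C_2|}\big)\|\phi\|^2\le O\big((r/p)^{|C_2|}\big)\,p^{-|P|}\,\mathbb E_{z\sim\mu}\big[\mathbf 1[P\subseteq z]\,\psi(z)^2\big].$$
Sum over the remaining columns using (7), and then over $i'$. Since $r/(np)=O(n^{-5/k})$, we obtain
$$Z=O\Big(n^{-2+2\eta k}\Big(\frac r{np}\Big)^{|C_2|}\Big)=O\big(n^{-9/2+2\eta k}\big).\tag{10}$$

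*Case 2: $|C_1|\ge k/2$.* Drop $A_{i'}$ and expand the derivatives in row $i'$. Each resulting term is $A_i\partial_J\psi(\,\cdot\,\cup P)$, where $J=\{i\}\times C_1$. The set $P$ lies in row $i'$ and contains $\{i'\}\times C_1$.

Let $z$ denote the matrix outside row $i$, and let $\psi_z$ be the resulting function of row $i$. This function vanishes unless $z$, completed by an empty row $i$, is good. By Lemma 6.2, the squared norm of the term is at most
$$O\big(p^{-|C_1|-|P|}\big)\,\mathbb E_z\Big[\mathbf 1[P\subseteq z]\sum_{S\supseteq C_1,\ |S|\le2r}\hat\psi_z(S)^2\Big].$$

Let $m_{i'}(S)$ be the number of ones that row $i'$ of $z$ has in $S$. The columns of $C_1$ have at most $m_{i'}(S)^k$ choices, and none if $m_{i'}(S)<k/2$. The other columns are counted by (7) with $s\le1$. Since $p^{-2}=n^{1+2\eta}$, we obtain
$$Z\le O\big(n^{-3+2\eta k}\big)\;\mathbb E_z\sum_{|S|\le2r}\hat\psi_z(S)^2\sum_{i':\ m_{i'}(S)\ge k/2}m_{i'}(S)^k .$$

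By (G3), the rows with $m_{i'}(S)\le n^\eta$ contribute at most $2rn^{\eta k}$ to the innermost sum. For the remaining rows, put $q=k+\lceil1/\eta\rceil$. Then
$$m_{i'}(S)^k\le\frac{m_{i'}(S)^q}n\le O\Big(\frac1n\Big)\binom{m_{i'}(S)}q .$$
By (G1) and (G2), Lemma 6.3 applies to $\psi_z$, with $N$ the set of ones of row $i'$. So for each $i'$, these terms contribute $O(1/n)$ to the expectation. Therefore
$$Z=O\big(n^{-3+2\eta k}(rn^{\eta k}+1)\big)=O\big(n^{-5/2+3\eta k}\big).\tag{11}$$

**Conclusion.** We have $\eta k\le8/\sqrt t$ and $12/k\le8/\sqrt t$. Hence (9), (10) and (11) give
$$\|x_e\Gamma-\Gamma x_e\|^2=O\big(n^{-5/2+24/\sqrt t}\big).$$
By (8) and Theorem 2.1, detecting $K_{2,t}$ takes $\Omega(n^{5/4-12/\sqrt t})$ queries. Together with Section 4, this proves Theorem 1.3. ∎

## A Related Work

Magniez, Santha and Szegedy [MSS07] used quantum walks to detect any pattern on $h\ge4$ vertices with $\tilde O(n^{2-2/h})$ queries. Le Gall [LG14] reached $\tilde O(n^{5/4})$ for triangles. Childs and Kothari [CK12] exploited the sparsity of $H$-free graphs for bipartite $H$, and Lee [Lee26] removed the logarithmic factors from their four-cycle bound. Cornelissen, Gilani and Patro [CGP26] gave algorithms and reductions for variants of path and cycle detection.

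Adversaries with nonnegative weights cannot prove a superlinear bound for any fixed pattern [ŠS06]. Over large alphabets, Belovs and Špalek [BŠ13] and Belovs and Rosmanis [BR14] overcame this barrier for $k$-sum and triangle-sum. The linearly decreasing Fourier multiplier in Section 6 goes back to their constructions.

Belovs [Bel26] introduced a framework that transfers a computation between input distributions. Gilani and Zhou [GZ26] applied it to planted certificates among independent biased bits. Their thresholds are downward-closed families of subsets of a certificate, and our families $\mathcal K$ play the same role. The conditioned input distribution, the extrapolation from single edges and the averaging by a resolvent are due to [CGZ26].
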